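\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{pb}{Problem}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\begin{document}
\pagestyle{plain}

\title{Nice graphs are universally sum-distinguishing $(\Delta+O(1))$-edge-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The neighbor sum distinguishing conjecture, the edge coloring counterpart of the 1-2-3 conjecture, predicts that the colors $1,\ldots,\Delta+2$ suffice to color the edges of a connected graph other than $K_2$ and $C_5$ so that adjacent vertices receive different sums. We prove it up to an absolute additive constant, improving the bound $\Delta+O(\sqrt\Delta)$. The result is universal: any $\Delta+C$ real numbers may serve as the colors. The same holds for total colorings.
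\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are finite and simple unless they are called multigraphs, and $\Delta$ denotes the maximum degree. A graph is \emph{nice} if none of its components is $K_2$. Given $G=(V,E)$, $Q\subset\R$ and a weighting $w:E\to Q$, write $d_w(v)=\sum_{e\ni v}w(e)$. An edge $uv$ with $d_w(u)=d_w(v)$ is a \emph{conflict}, and $w$ is \emph{sum-distinguishing} if there is no conflict. We call $w$ a \emph{$Q$-edge coloring} if adjacent edges always receive different weights.

Karo\'nski, {\L}uczak and Thomason~\cite{KLT} conjectured that every nice graph has a sum-distinguishing weighting from $\{1,2,3\}$, and Keusch~\cite{Keusch} proved this. One may ask whether the actual values of the weights matter. Zhu's theorem on list weightings~\cite{Zhu} shows that any five real numbers will do. Deng and Qiu~\cite{DQ} showed that any two will do if vertices are weighted as well. Deng~\cite{Deng} called a graph \emph{universally $k$-edge-weightable} if every set of $k$ reals will do, and established this property with $k=3$ for nice regular graphs.

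We study the form of the problem in which the weighting must also be an edge coloring, so that at least $\Delta$ weights are needed. Let $\chi'_\Sigma(G)$ be the least $k$ for which $G$ has a sum-distinguishing $\{1,\ldots,k\}$-edge coloring. The \emph{neighbor sum distinguishing conjecture} of Flandrin, Marczyk, Przyby{\l}o, Sacl\'e and Wo\'zniak~\cite{Flandrin} states that $\chi'_\Sigma(G)\le\Delta+2$ for every connected graph other than $K_2$ and $C_5$. The first general bounds were constant multiples of $\Delta$ \cite{Flandrin,WangYan}. The Combinatorial Nullstellensatz gave $\Delta+3\,\mathrm{col}(G)-4$, where $\mathrm{col}(G)$ is the coloring number \cite{PrzWong}, and planar graphs of large maximum degree satisfy the conjecture \cite{Bonamy}. For all nice graphs, Przyby{\l}o obtained $(1+o(1))\Delta$ in \cite{Prz15} and $\Delta+O(\sqrt\Delta)$ in \cite{Prz19}. To our knowledge the latter is the best bound so far. For total colorings, Pil\'sniak and Wo\'zniak~\cite{PW} conjectured that $\Delta+3$ colors suffice, and \cite{Prz19} again gives $\Delta+O(\sqrt\Delta)$.

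A constant error term has long been known for a weaker requirement, namely that adjacent vertices see different \emph{sets} of colors \cite{ZLW}. For large $\Delta$, Hatami~\cite{Hatami} achieved this with $\Delta+300$ colors, and Joret and Lochet~\cite{JL} with $\Delta+19$. For a fixed number $k$ of colors, the three requirements are related by
\[
\text{sums, from every $k$-set of reals}\ \Rightarrow\ \text{sums, from }\{1,\ldots,k\}\ \Rightarrow\ \text{sets}.
\]
Sums leave far less room than sets. A vertex of degree $\Delta$ has about $\Delta^{C}/C!$ possible sets of colors from $\{1,\ldots,\Delta+C\}$, but only about $C\Delta$ possible sums, and it must differ from $\Delta$ neighbors. We show that a constant error term is nevertheless possible for the strongest of the three requirements, even with arbitrary prescribed vertex weights.

\begin{thm}\label{thm1}
There is an absolute constant $C$ with the following property. Let $G=(V,E)$ be a nice graph, let $Q$ be any set of at least $\Delta+C$ real numbers, and let $b:V\to\R$. Then $G$ has a $Q$-edge coloring $w$ such that $b(u)+d_w(u)\ne b(v)+d_w(v)$ for every edge $uv$.
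\end{thm}

A \emph{$Q$-total coloring} is a map $w:V\cup E\to Q$ that gives different values to any two adjacent or incident elements.

\begin{thm}\label{thm2}
There is an absolute constant $C$ such that, for every graph $G$ and every set $Q$ of at least $\Delta+C$ real numbers, $G$ has a $Q$-total coloring $w$ with $w(u)+d_w(u)\neq w(v)+d_w(v)$ for every edge $uv$.
\end{thm}

\begin{corollary}\label{cor}
Every nice graph satisfies $\chi'_\Sigma(G)\le\Delta+C$. It also has a $\{1,\ldots,\Delta+C\}$-edge coloring in which adjacent vertices have different products of incident colors.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm1} with $b=0$ and an integer $C$. Take $Q=\{1,\ldots,\Delta+C\}$ for sums, and $Q=\{\log 1,\ldots,\log(\Delta+C)\}$ for products.
\end{proof}

Thus the conjectures of \cite{Flandrin} and \cite{PW} hold up to an additive constant. Our constant is very large, and we do not obtain the conjectured values $2$ and $3$. Theorem~\ref{thm1} suggests a universal form of the exact conjecture.

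\begin{pb}\label{pb}
Does every connected graph other than $K_2$ and $C_5$ have a sum-distinguishing $Q$-edge coloring for every set $Q$ of $\Delta+2$ real numbers?
\end{pb}

Some ingredients of the proof come from earlier work. Recoloring a sparse random set of edges with a bounded number of new colors goes back to Hatami~\cite{Hatami}. So does the separate treatment of isolated edges between vertices of low degree. Spreading the sums at random before correcting them is a feature of Przyby{\l}o's arguments \cite{Prz15,Prz19}. The rounding step in Lemma~\ref{base} is that of Lenstra, Shmoys and Tardos~\cite{LST}. The main new point is to exclude every conflict that \emph{some subset} of the final recolorings would cause. These events are far more numerous than the actual conflicts, but each is determined by the choices of the vertices it names, and a preliminary phase makes their total weight small enough for the local lemma.

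Both theorems are proved in Section~2.

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

We first record four known tools. The first is the fan argument behind Vizing's theorem. Here $\mu(x,y)$ is the number of edges joining $x$ and $y$.

\begin{lemma}[{see \cite[Theorem 2.1]{SSTF}}]\label{fan}
Let $H$ be a loopless multigraph, let $k\ge\Delta(H)$, and let $x$ be an end of an edge $e$. If $H-e$ is $k$-edge-colorable and $d_H(y)+\mu(x,y)\le k$ for every neighbor $y$ of $x$, then $H$ is $k$-edge-colorable.
\end{lemma}

An \emph{atom} of a random variable $X$ is a probability $\PP(X=t)$. The next lemma is the special case of Kesten's inequality for concentration functions in which the interval lengths tend to zero.

\begin{lemma}[\cite{Kesten}]\label{kesten}
There is an absolute constant $\kappa$ such that, if $X_1,\ldots,X_n$ are independent real random variables with finite ranges and all atoms at most $p\le1/2$, then all atoms of $X_1+\cdots+X_n$ are at most $\kappa p/\sqrt n$.
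\end{lemma}

\begin{lemma}[\cite{McD,AS}]\label{conc}
Let $X$ be a function of $n$ independent trials such that changing one trial changes $X$ by at most $\ell$.
\begin{itemize}
\item[(a)] $\PP(X\ge\EE X+a)\le\exp(-2a^2/(n\ell^2))$ for $a>0$.
\item[(b)] Suppose that $X$ takes nonnegative integer values and that, whenever $X\ge i$, the outcomes of some at most $\rho i$ trials force $X\ge i$. Then $\PP(X\ge a)\le2\exp(-a/(32\rho\ell^2))$ for $a\ge\max\{1,4\EE X\}$.
\end{itemize}
\end{lemma}

Part (a) is McDiarmid's inequality. Part (b) follows from Talagrand's inequality
\[
\PP\bigl(X\le a-\tau\ell\sqrt{\rho\lceil a\rceil}\bigr)\,\PP(X\ge a)\le e^{-\tau^2/4},
\]
because $\PP(X\le a/2)\ge1/2$ by Markov's inequality.

\begin{lemma}[Local lemma \cite{AS}]\label{lll}
Consider finitely many events, each event $B$ being determined by a nonempty set $\mathrm{var}(B)$ of variables from an independent family. With positive probability none of them occurs, provided one of the following holds.
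\begin{itemize}
\item[(a)] Each event has probability at most $p$ and shares variables with at most $D$ others, where $ep(D+1)\le1$.
\item[(b)] Put $W(B)=2^{|\mathrm{var}(B)|}\PP(B)$. For every variable $x$, the sum of $W(B)$ over the events with $x\in\mathrm{var}(B)$ is at most $1/2$.
\end{itemize}
\end{lemma}

Part (b) is the general local lemma with parameters $W(B)$: the product of $1-W(B')$ over the events $B'$ sharing a variable with $B$ is at least $2^{-|\mathrm{var}(B)|}$.

From now on a function $b:V\to\R$ is given. We write $s_w(v)=b(v)+d_w(v)$, and a conflict is an edge $uv$ with $s_w(u)=s_w(v)$. Note that whether $uv$ is a conflict does not depend on $w(uv)$.

\begin{lemma}\label{repair}
Let $U\subseteq V$ consist of vertices of degree at most $k$, and let $|Q|\ge4k$. Suppose that $G$ has a $Q$-edge coloring in which every conflict is an edge of $G[U]$ adjacent to another edge of $G[U]$. Then $G$ has a $Q$-edge coloring without conflicts.
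\end{lemma}

\begin{proof}
Take a conflict and an adjacent edge $f$ of $G[U]$. At most $2(k-1)$ edges are adjacent to $f$. Each of them excludes at most two colors for $f$: its own color, and the color that would make it a conflict. Give $f$ a color that is not excluded. The chosen conflict disappears and no new one arises, so we may repeat.
\end{proof}

\noindent\textbf{Partition.}
Let $L=\{v:d(v)>\Delta/4\}$ and $S=V\setminus L$. An \emph{$L$-edge} is an edge with at least one end in $L$. A \emph{pair} is an edge forming a component of $G[S]$. By Lemma~\ref{repair}, only $L$-edges and pairs need attention. We deal with the pairs first.

\begin{lemma}\label{base}
If $G$ is nice and $|Q_0|=\Delta+6$, then $G$ has a $Q_0$-edge coloring in which no pair is a conflict.
\end{lemma}

\begin{proof}
Since $G$ is nice, each pair $P$ has an end $u_P$ with a neighbor in $L$. Let $m_P=|N(u_P)\cap L|$, so that $1\le m_P\le\Delta/4$.

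We assign each pair $P$ to a vertex of $N(u_P)\cap L$. Consider numbers $y(P,a)\ge0$, for $a\in N(u_P)\cap L$, such that
\[
\sum_a y(P,a)=m_P\ \text{ for all }P,\qquad \sum_P y(P,a)\le\Delta\ \text{ for all }a.
\]
The constant $y=1$ qualifies. Choose a solution with minimal support. Viewed as a bipartite graph between the pairs and $L$, the support is a forest, since otherwise we could alternately increase and decrease $y$ around a cycle until an entry vanished. Root each tree at a vertex of $L$. Assign $P$ to its parent if $P$ is a leaf, and to one of its children otherwise. A vertex $a\in L$ receives some leaves $P$, for which $m_P=y(P,a)$, and possibly its own parent. Hence the numbers $m_P$ of the pairs assigned to $a$ add up to at most $5\Delta/4$.

Divide these pairs greedily into groups, closing a group as soon as its total exceeds $\Delta/4$. This gives at most five groups at $a$, each of total at most $\Delta/2$.

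Form a multigraph $H$ as follows. Delete the edges that are pairs. For each group, assigned to $a$ say, identify its vertices $u_P$ to a single vertex $z$ and add one new edge $za$. The identified vertices have neighbors only in $L$, so $H$ is loopless and every edge has an unidentified end. Let $x$ be an unidentified vertex and $x'$ a neighbor of $x$. If $x'$ is unidentified, then $d_H(x')+\mu(x,x')\le(\Delta+5)+1$. Otherwise $d_H(x')+\mu(x,x')\le2d_H(x')\le\Delta+2$. These inequalities pass to subgraphs, so Lemma~\ref{fan} and induction on the number of edges give a $Q_0$-edge coloring of $H$.

Consider a group of $g$ pairs assigned to $a$. The $g+1$ edges between $z$ and $a$ are the new edge and the edges $u_Pa$ of the group. Their colors appear on no other edge at $z$ or $a$, so we may redistribute these $g+1$ colors freely among the $g$ edges $u_Pa$. Whether $P$ is a conflict depends on only one redistributed edge, namely $u_Pa$, and at most one color on that edge makes it a conflict. Color the $g$ edges one at a time. At least two colors are available at each step, so all these conflicts can be avoided.

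Do this for every group. Finally, color the pairs themselves greedily; each is adjacent to at most $\Delta/2$ edges.
\end{proof}

The following lemma is the main part of the proof.

\begin{lemma}\label{key}
There are absolute constants $r$ and $\Delta_0$ with the following property. Let $G$ be a graph with $\Delta\ge\Delta_0$, and let $c$ be an edge coloring of $G$ by real numbers. Let $\mathcal P$ be a set of pairs, none of which is a conflict of $c$, and let $R$ be a set of $r$ real numbers not used by $c$. Then some $L$-edges can be recolored with colors from $R$ so that the result is an edge coloring in which no $L$-edge and no member of $\mathcal P$ is a conflict.
\end{lemma}

\begin{proof}
With $\kappa\ge1$ as in Lemma~\ref{kesten}, define the absolute constants
\[
M=e^8,\qquad \beta=\frac1{800M^2},\qquad j=\Bigl\lceil\frac{4\kappa^2}{\beta^4}\Bigr\rceil,\qquad \varepsilon=\frac\beta j,\qquad m=\Bigl\lceil\frac{16\kappa^2}{\varepsilon^2\beta^2}\Bigr\rceil,
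\]
\[
\lambda=\frac{4m}\varepsilon,\qquad r_1=\Bigl\lceil\frac{512\lambda e^\lambda}\beta\Bigr\rceil,\qquad r_2=\lceil100j^2M^2\rceil,\qquad r=r_1+r_2 .
\]
We take $\Delta_0$ sufficiently large in terms of these, and all implied constants below are absolute. Split $R$ into sets $R_1$ and $R_2$ of sizes $r_1$ and $r_2$.

A vertex is \emph{thin} if it is incident with fewer than $\varepsilon\Delta$ $L$-edges. Thin vertices lie in $S$. A vertex of $L$ is of \emph{Type I} if it has at least $\beta\Delta$ thin neighbors, and of \emph{Type II} otherwise.

A \emph{pick} consists of an $L$-edge $e$ and a color $q\in R$. Its \emph{increment} is $q-c(e)$, and it \emph{touches} the ends of $e$. Since $c$ is an edge coloring, picks of the same color on different edges at one vertex have different increments.

\medskip\noindent\textbf{The final picks.}
We first describe the random experiment to be used in Phase~2, because Phase~1 is tailored to it. A vertex of Type I makes $j$ picks, each on a uniformly random edge joining it to a thin vertex. A vertex of Type II makes one pick, on a uniformly random edge incident with it. Each color is uniform in $R_2$, and all choices are independent.

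We say that $x$ \emph{hits} $v$ if $x$ makes a pick on $xv$. Let $p(x,v)$ be the expected number of such picks. Then $p(x,v)\le j/(\beta\Delta)$ always, and $p(x,v)\le4/\Delta$ if $v$ is not thin. A thin vertex has fewer than $\varepsilon\Delta=\beta\Delta/j$ neighbors in $L$. Therefore every vertex $v$ satisfies
\begin{equation}\label{mass}
\sum_{x\in L}p(x,v)\le4,\qquad\text{and hence}\qquad\sum_{Z\subseteq N(v)\cap L}2^{|Z|}\prod_{z\in Z}p(z,v)\le e^8=M .
\end{equation}

For $Z\subseteq L\setminus\{v\}$, let $h_v(Z)$ be the total increment of the picks that are made by members of $Z$ and touch $v$. For an $L$-edge $uv$, let $o_{uv}$ be the total increment of the picks made by $u$ on edges other than $uv$; it is $0$ if $u\in S$.

Given its color, a pick of $u$ contributes any particular value to $o_{uv}$ for at most two choices of its edge. So the atoms of $o_{uv}$ are at most $8/\Delta$ if $u$ is of Type II. If $u$ is of Type I, Lemma~\ref{kesten} bounds them by $2\kappa/(\beta\Delta\sqrt j)\le\beta/\Delta$.

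For each $L$-edge $uv$, in both orders, and each $t\in\R$, define
\[
\varphi_{uv}(t)=\sum_{Z\subseteq(N(v)\cap L)\setminus\{u\}}2^{|Z|}\,\PP\bigl(\text{every $z\in Z$ hits $v$, and }o_{uv}-o_{vu}-h_v(Z)=t\bigr).
\]
This function has finite support. The picks of $u$, of $v$ and of the members of $Z$ are independent, and at least one of $u,v$ lies in $L$. Thus \eqref{mass} and the bounds on the atoms give
\begin{equation}\label{phi}
\sum_t\varphi_{uv}(t)\le M,\qquad \varphi_{uv}(t)\le\frac{8M}\Delta,\qquad \varphi_{uv}(t)\le\frac{\beta M}\Delta\ \text{ if $u$ is of Type I}.
\end{equation}

\medskip\noindent\textbf{Goal.}
Let $N^*(u)$ be the set of vertices $v$ such that $uv$ is an $L$-edge and $v$ is not thin. In Phase~1 we recolor a set $F$ of $L$-edges with colors from $R_1$, and obtain an edge coloring $c_1$ with the following properties:
\begin{itemize}
\item[(G1)] no member of $\mathcal P$ is a conflict of $c_1$;
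\item[(G2)] $\sum_{v\in N^*(u)}\varphi_{uv}(s_{c_1}(v)-t)\le8\beta M$ for all $u\in V$ and $t\in\R$.
\end{itemize}
In Phase~2 we show that the final picks, applied to $c_1$, succeed with positive probability.

\subsection*{Phase 1: Spreading the sums}

In this phase, each vertex that is not thin makes $m$ picks. Each pick lies on a uniformly random $L$-edge at that vertex and has a uniformly random color from $R_1$. All choices are independent.

Partition $V$ into \emph{cells}: the two ends of a member of $\mathcal P$ form one cell, and every other vertex is a cell by itself. The expected number of picks touching a given vertex is at most $m+m/\varepsilon$, so for a cell it is at most $\lambda$. Call a cell \emph{faulty} if
\begin{itemize}
\item[(i)] two picks touching it have the same color or the same edge, or
\item[(ii)] it is the cell of some $uv\in\mathcal P$, and there is a nonempty set of picks touching it such that adding each of their increments to $s_c(u)$ or $s_c(v)$, according to the end it touches, makes these two sums equal.
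\end{itemize}
Discard every pick that touches a faulty cell. Obtain $c_1$ from $c$ by giving the edge of each remaining pick its color. By (i), $c_1$ is a well-defined edge coloring. By (ii) and the hypothesis on $c$, it satisfies (G1). In particular, each vertex meets at most $r_1$ edges of $F$.

It remains to find an outcome satisfying (G2). Put $f_{uv}=\Delta\varphi_{uv}/(8M)$. By \eqref{phi}, $0\le f_{uv}\le1$ and $\sum_tf_{uv}(t)\le\Delta$. Condition (G2) now reads
\begin{equation}\label{goal}
\sum_{v\in N^*(u)}f_{uv}(s_{c_1}(v)-t)\le\beta\Delta .
\end{equation}
Fix a vertex $u$.

\medskip\emph{Step 1: few picks are discarded near $u$.}
Let $X_u$ be the number of discarded picks touching $N(u)$. Condition on the edge of one pick, and consider one of the two cells that it touches. The expected number of sets of picks all touching this cell is at most $2e^\lambda$. Given all the edges, two specified picks have the same color with probability $1/r_1$. A specified nonempty set of picks witnesses (ii) with probability at most $1/r_1$, as one sees by varying the color of one of its members. The expected number of unordered pairs of picks touching the cell and lying on a common edge is at most $(\lambda+1)2m/(\varepsilon\Delta)$. Hence the given pick is discarded with conditional probability at most
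\[
\frac{8e^\lambda}{r_1}+O\Bigl(\frac1\Delta\Bigr)\le\frac\beta{32\lambda}.
\]
The expected number of picks touching $N(u)$ is at most $\lambda\Delta$, so $\EE X_u\le\beta\Delta/32$.

A cell for which (i) fails is touched by at most $r_1$ picks. Changing one pick alters the status of at most four cells. Each of these is not faulty in one of the two outcomes, and so it is touched by at most $r_1$ other picks. Thus $X_u$ changes by at most $4r_1+1$. Moreover, the faultiness of a cell is forced by two picks if (i) holds, and by at most $r_1$ picks otherwise. So $X_u\ge i$ is forced by at most $(r_1+1)i$ picks. Lemma~\ref{conc}(b) yields
\begin{equation}\label{X}
\PP(X_u\ge\beta\Delta/8)\le e^{-\Omega(\Delta)}.
\end{equation}

\medskip\emph{Step 2: the sums are spread out before discarding.}
Let $\sigma_v$ be the total increment of all picks touching $v$, discarded or not. For fixed $t$, put
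\[
Y_{u,t}=\sum_{v\in N^*(u)}f_{uv}(s_c(v)+\sigma_v-t).
\]
Condition on the picks made by vertices outside $N(u)$. For $v\in N^*(u)$, the variable $\sigma_v$ is the sum of the $m$ increments of the picks made by $v$ and a term independent of them. Each of these increments has atoms at most $1/(\varepsilon\Delta)$. By Lemma~\ref{kesten}, the atoms of $\sigma_v$ are at most $\kappa/(\varepsilon\Delta\sqrt m)\le\beta/(4\Delta)$. Since the values of $f_{uv}$ add up to at most $\Delta$, the conditional expectation of $Y_{u,t}$ is at most $\beta\Delta/4$.

At most $m\Delta$ picks remain random, and changing one of them alters at most three terms of $Y_{u,t}$. Lemma~\ref{conc}(a) yields
\begin{equation}\label{Y}
\PP(Y_{u,t}\ge\beta\Delta/2)\le e^{-\Omega(\Delta)}.
\end{equation}
If no discarded pick touches $v$, then $s_{c_1}(v)=s_c(v)+\sigma_v$. Hence the left side of \eqref{goal} is at most $Y_{u,t}+2X_u$.

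\medskip\emph{Step 3: all $u$ and $t$ simultaneously.}
Each color of $R_1$ appears on at most one edge at $v$. So $s_{c_1}(v)$ always lies in a fixed set $A_v$ of at most $(\Delta+1)^{r_1}$ numbers. Let
\[
T_u=\Bigl\{t\in\R:\sum_{v\in N^*(u)}\sum_{a\in A_v}f_{uv}(a-t)>\beta\Delta\Bigr\}.
\]
Summing the double sum over all $t$ shows that $|T_u|\le\Delta(\Delta+1)^{r_1}/\beta$. For $t\notin T_u$, inequality \eqref{goal} holds in every outcome.

Let $B_u$ be the event that $X_u\ge\beta\Delta/8$, or that $Y_{u,t}\ge\beta\Delta/2$ for some $t\in T_u$. By \eqref{X} and \eqref{Y}, $\PP(B_u)\le e^{-\Omega(\Delta)}$. This event is determined by the picks of the vertices within distance $4$ of $u$, so it shares picks with at most $\Delta^9$ other such events. By Lemma~\ref{lll}(a), some outcome avoids every $B_u$. In that outcome \eqref{goal} holds for all $u$ and $t$, which gives (G2).

\subsection*{Phase 2: Conflict resolution}

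Fix such a coloring $c_1$, and write $s=s_{c_1}$. Define
\[
\Lambda(u)=\sup_{t\in\R}\ \sum_{v:\ uv\text{ is an $L$-edge}}\varphi_{uv}(s(v)-t).
\]
We claim that
\begin{equation}\label{Lambda}
\Lambda(u)\le16\beta M\ \text{ for every }u,\qquad \Lambda(u)\le8\beta M/j\ \text{ for thin }u.
\end{equation}
For thin $u$ there are fewer than $\varepsilon\Delta$ terms, each at most $8M/\Delta$ by \eqref{phi}. For general $u$, the terms with $v\in N^*(u)$ contribute at most $8\beta M$ by (G2). In the other terms $v$ is thin, and so $u\in L$. By \eqref{phi}, they contribute at most $\Delta\cdot\beta M/\Delta$ if $u$ is of Type I, and at most $\beta\Delta\cdot8M/\Delta$ if $u$ is of Type II. This proves \eqref{Lambda}.

Now make the final picks. We regard all picks of a vertex $x\in L$ as a single variable, also denoted by $x$. There are four kinds of bad events.

\begin{itemize}
\item[(A)] Let $uv$ be an $L$-edge, and let $Y\subseteq(N(u)\cap L)\setminus\{v\}$ and $Z\subseteq(N(v)\cap L)\setminus\{u\}$ be disjoint. The event $B(u,v,Y,Z)$ says that every $y\in Y$ hits $u$, every $z\in Z$ hits $v$, and
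\[
s(u)+o_{uv}+h_u(Y)=s(v)+o_{vu}+h_v(Z).
\]
Its set of variables is $Y\cup Z\cup(\{u,v\}\cap L)$. We identify it with $B(v,u,Z,Y)$.
\item[(B)] For $uv\in\mathcal P$ and nonempty $Y\subseteq L$: every $y\in Y$ hits $u$ or $v$, and $s(u)+h_u(Y)=s(v)+h_v(Y)$. Its set of variables is $Y$.
\item[(C)] For $x\in L$: a pick of $x$ lies on an edge of $F$, or two picks of $x$ have the same edge or the same color. Its only variable is $x$.
\item[(D)] For distinct $x,y\in L$: a pick of $x$ and a pick of $y$ lie on the same edge, or have the same color and lie on adjacent edges. Its variables are $x$ and $y$.
\end{itemize}
In (A) and (B) we do not require that the vertices outside $Y$ and $Z$ fail to hit $u$ or $v$. This is why these events depend only on the listed variables.

\medskip\noindent\textbf{1. Avoiding the bad events suffices.}
Suppose that none occurs, and give the edge of each pick its color. By (C) and (D), the result is an edge coloring, and the weight of each picked edge changes by exactly the increment of its pick.

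For an $L$-edge $uv$, let $Y$ be the set of vertices other than $v$ that hit $u$, and let $Z$ be the set of vertices other than $u$ that hit $v$. A vertex in both sets would make at least two picks. It would be of Type I, so both $u$ and $v$ would be thin, which is impossible for an $L$-edge. Thus $Y$ and $Z$ are disjoint. A pick on $uv$ itself changes both sums equally, so $uv$ is a conflict only if $B(u,v,Y,Z)$ occurs.

A member of $\mathcal P$ is not a conflict either. This follows from (B) if one of its ends is hit, and from (G1) otherwise.

\medskip\noindent\textbf{2. The weight of the events of kind (A).}
We verify the condition of Lemma~\ref{lll}(b). Fix $u$ and $Y$. All members of $Y$ hit $u$ with probability at most $\prod_{y\in Y}p(y,u)$. Condition on any picks of $Y$ for which they do. Then $t=s(u)+h_u(Y)$ is determined and does not depend on $v$. The equation in (A) becomes
\[
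o_{uv}-o_{vu}-h_v(Z)=s(v)-t,
\]
and it involves no further variable of $Y$. Summing over $Z$ and $v$, and using the definitions of $\varphi_{uv}$ and $\Lambda$, we obtain
\begin{equation}\label{weight}
\sum_{v,Z}W\bigl(B(u,v,Y,Z)\bigr)\le4\Lambda(u)\,2^{|Y|}\prod_{y\in Y}p(y,u).
\end{equation}

Fix $x\in L$. Every event of kind (A) having $x$ as a variable can be written as $B(u,v,Y,Z)$ with $x=u$ or $x\in Y$. By \eqref{weight}, \eqref{mass} and \eqref{Lambda}, those with $x=u$ have total weight at most $4M\Lambda(x)\le64\beta M^2$. Those with $x\in Y$ have total weight at most
\[
8M\sum_up(x,u)\Lambda(u)\le128\beta M^2 .
\]
Indeed, if $x$ is of Type II, then $\sum_up(x,u)=1$. If $x$ is of Type I, then $\sum_up(x,u)=j$, but $p(x,u)>0$ only for thin $u$, where the second bound in \eqref{Lambda} applies. Altogether, kind (A) contributes at most $192\beta M^2<1/4$.

\medskip\noindent\textbf{3. The weight of the other events.}
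Consider an event of kind (B). Condition on the edges of all picks, and suppose that every member of $Y$ hits $u$ or $v$. Choose one of the picks responsible, and condition on all other colors. This pick touches exactly one of $u,v$, so at most one of its colors satisfies the equation. The event therefore has probability at most
\[
\frac1{r_2}\prod_{y\in Y}\bigl(p(y,u)+p(y,v)\bigr).
\]
By \eqref{mass}, and since the members of $\mathcal P$ are disjoint, the events of kind (B) involving $x$ have total weight at most
\[
\frac{2M^2}{r_2}\sum_{uv\in\mathcal P}\bigl(p(x,u)+p(x,v)\bigr)\le\frac{2jM^2}{r_2}.
\]

The vertex $x$ chooses among at least $\beta\Delta$ edges, at most $r_1$ of which lie in $F$. So its event of kind (C) has weight at most $2j^2/r_2+O(1/\Delta)$.

For kind (D), the probabilities that $x$ and $y$ pick a common edge add up, over all $y$, to at most $\sum_yp(x,y)p(y,x)\le4j/\Delta$. Given a pick of $x$ on an edge $xv$, the expected number of picks of other vertices touching $x$ or $v$ is at most $4+(4+j)$. Each has the same color as the given pick with probability $1/r_2$. Thus kind (D) contributes at most $4j(j+8)/r_2+O(1/\Delta)$.

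By the choice of $r_2$ and $\Delta_0$, kinds (B), (C) and (D) together contribute less than $1/4$. The total weight at $x$ is therefore less than $1/2$. By Lemma~\ref{lll}(b), some outcome avoids all bad events, and Lemma~\ref{key} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $C\ge\max\{r+6,3\Delta_0\}$. If $\Delta<\Delta_0$, then $|Q|\ge4\Delta$. Color the edges greedily and apply Lemma~\ref{repair} with $U=V$ and $k=\Delta$. Its hypothesis holds because $G$ is nice.

If $\Delta\ge\Delta_0$, choose disjoint sets $Q_0,R\subseteq Q$ of sizes $\Delta+6$ and $r$. Lemma~\ref{base} gives a $Q_0$-edge coloring in which no pair is a conflict. Apply Lemma~\ref{key} to it, with $\mathcal P$ the set of all pairs. Every remaining conflict is an edge of $G[S]$ that is not a pair, and so is adjacent to another edge of $G[S]$. Lemma~\ref{repair} with $U=S$ and $k=\Delta/4$ removes these conflicts.
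\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By a theorem of Molloy and Reed~\cite{MR}, there is an absolute constant $C_0\ge1$ such that every graph has a total coloring with $\Delta+C_0$ colors. Take $C\ge C_0+r+2\Delta_0$, and fix such a total coloring with colors from $Q$.

Suppose that $\Delta\ge\Delta_0$. Let $b(v)$ be the color of $v$, let $R$ consist of $r$ unused elements of $Q$, and apply Lemma~\ref{key} with $\mathcal P=\emptyset$. The result is still a total coloring, and all its conflicts lie in $G[S]$. Now recolor the vertices $v\in S$ one at a time. Avoid the colors of the incident edges, the colors of the neighbors, and the colors that would make an edge at $v$ a conflict. This excludes at most $3d(v)<|Q|$ colors. Each step removes all conflicts at $v$ and affects no other edge.

If $\Delta<\Delta_0$, then $|Q|>3\Delta$, and the same recoloring can be applied directly to every vertex.
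\end{proof}

\section{Concluding Remarks}

We have shown that making an edge coloring or a total coloring sum-distinguishing costs only a bounded number of colors beyond $\Delta$, whichever real numbers are used. The arithmetic of the colors enters only through cancellation and through Lemma~\ref{kesten}. A vertex of large degree obtains its many possible sums from the choice of \emph{which} edge to recolor, so a bounded supply of new colors is enough.

\medskip\noindent\textbf{Future work.} The following questions remain.
\begin{itemize}
\item Can $C$ be lowered to the conjectured value, at least for large $\Delta$ (Problem~\ref{pb})? This would also settle the conjecture on sets from \cite{ZLW} in that range.
\item If each edge has its own list of weights, do lists exceeding the list chromatic index by a constant suffice? Our argument needs spare colors that are common to all edges.
\item If each weight may appear up to $t$ times at a vertex, do any $\lceil\Delta/t\rceil+C$ real weights suffice? Theorem~\ref{thm1} is the case $t=1$, and the case $t=\Delta$ follows from \cite{Zhu}.
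\end{itemize}

\end{document}
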